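\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\e}{\varepsilon}
\newcommand{\n}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\br}{\bar{\rho}}
\newcommand{\tv}{\tilde{v}}
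\newcommand{\jap}[1]{\langle #1\rangle}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Global monokinetic limit]{Global monokinetic limit to the compressible Navier--Stokes system and its modulation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the noiseless kinetic Cucker--Smale equation with strong local alignment, filtered at a scale comparable to the square root of the Knudsen number. For smooth data of any size, with vacuum allowed, solutions concentrate for all time, along subsequences, on weak solutions of the compressible Navier--Stokes-alignment system with viscosity proportional to the density. The pressureless system is obtained in every dimension. A short-range repulsion produces the pressure $\rho^\gamma$, with any $\gamma>1$ in dimensions one and two and $1<\gamma<3$ in dimension three. In the pressureless case the modulated velocity profile converges in $L^1$, at every time, to a solution of a transport equation along the limiting flow. No regularity of the limit is assumed.
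\end{abstract}

\maketitle

\section{Introduction}

The standard macroscopic description of a flock with density $\rho$ and velocity $u$ is the pressureless Euler-alignment system
\begin{equation}\label{e:EAS}
\p_t\rho+\n\cdot(\rho u)=0,\qquad \p_t u+u\cdot\n u=(u\rho)_\phi-u\rho_\phi .
\end{equation}
The subscript denotes convolution with a smooth, even communication kernel $\phi\geq0$. We work on the torus $\T^n=\R^n/\Z^n$. Behind \eqref{e:EAS} stands the agent-based model of Cucker and Smale \cite{CS07}, whose mean-field limit is a Vlasov equation for a distribution $f(t,x,v)$, see \cite{HT08,HL09,Sh21}. One arrives at \eqref{e:EAS} by postulating that $f$ is monokinetic, $f=\rho\,\delta_0(v-u)$.

The postulate is justified by adding a local alignment force with a small Knudsen number $\e$:
\begin{equation}\label{e:intro}
\p_t f^\e+v\cdot\n_x f^\e=\n_v\cdot\big((\rho^\e_\phi v-(u^\e\rho^\e)_\phi)f^\e\big)+\frac1\e\n_v\cdot\big((v-u^\e_\delta)f^\e\big).
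\end{equation}
Here $u^\e_\delta$ is a density-weighted average, at a scale $\delta$, of the mean velocity $u^\e$ of $f^\e$. Without averaging, that is for $\delta=0$, the monokinetic limit was established by Kang and Vasseur \cite{KV15} and by Figalli and Kang \cite{FK19}. The version with noise, which leads to an isothermal pressure, is due to Karper, Mellet and Trivisa \cite{KMT15}. Shvydkoy \cite{Sh21,Sh24} introduced the average $u_\delta$ and used it, with $\delta\ll\e$, to admit vacuum.

Building on the numerical rescalings of \cite{RT16,CTY18}, Chertock, Shvydkoy and Teolis \cite{CST25} examined the shape of $f^\e$ as it concentrates. In the noiseless case they write
\begin{equation}\label{e:ansatz}
f^\e(t,x,v)=\frac1{\omega^n}\,g^\e\Big(t,x,\frac{v-m^\e(t,x)}{\omega}\Big),\qquad \omega=\e e^{-t/\e},
\end{equation}
with a modulated velocity $m^\e$ that solves a relaxed Burgers equation. Assuming uniform bounds on $\n u^\e$ and $\n^2u^\e$, they show that $g^\e$ converges weakly to a solution of
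\begin{equation}\label{e:g}
\p_t g+\n_x\cdot(ug)=\n_\xi\cdot\big((\xi\cdot\n u+\rho_\phi\xi)g\big).
\end{equation}

Each of these convergence theorems compares $f^\e$ with a smooth solution of the limiting system, and ends when that solution does. Solutions of \eqref{e:EAS} do break down in finite time \cite{CCTT16,CT26}. In one dimension they can be continued by sticky particle dynamics \cite{LT23}, and for strongly singular kernels the dissipation itself enforces monokineticity \cite{FP24}. Neither fact gives information on \eqref{e:intro} in several dimensions. We therefore ask whether \eqref{e:intro} has a closed hydrodynamic limit for \emph{all times and all large data}, and whether the profile still stabilizes when that limit is only a weak solution.

We answer both questions affirmatively in the regime $\delta^2\sim\e$. A Taylor expansion shows that the averaging then survives in the limit as a viscosity. The same effect of an interaction range of order $\sqrt\e$ was found formally for Vicsek-type models in \cite{DLMP13}. We also allow a short-range repulsion in \eqref{e:intro}, and the expected limit becomes
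\begin{equation}\label{e:NS}
\begin{split}
&\p_t\rho+\n\cdot(\rho u)=0,\\
&\p_t(\rho u)+\n\cdot(\rho u\otimes u)+\n p(\rho)=\nu\,\n\cdot(\rho\n u)+\rho\big((u\rho)_\phi-u\rho_\phi\big),\qquad p(\rho)=a\rho^\gamma .
\end{split}
\end{equation}
Equation \eqref{e:intro} itself corresponds to $a=0$. For $\phi=0$ and $a>0$, \eqref{e:NS} is the barotropic Navier--Stokes system with degenerate viscosity, and for $n=\gamma=2$ it is the viscous shallow water model of Lions \cite[Section 8.4]{Li98}. Its weak solutions were constructed by Li and Xin \cite{LX15}, on the basis of the estimates of Bresch and Desjardins \cite{BD03} and of Mellet and Vasseur \cite{MV07}. See also Vasseur and Yu \cite{VY16} for the symmetric stress, and \cite{CCTZ24,MSZ24} for swarming models with degenerate viscosity. The derivations of compressible fluid equations from moderately interacting particles in \cite{Oe91,CO24} concern regular solutions.

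Our first result, Theorem~\ref{t:limit}, is that $f^\e$ converges along subsequences, on the whole time axis, to $\rho\,\delta_0(v-u)$, where $(\rho,u)$ is a global weak solution of \eqref{e:NS}. It holds in every dimension if $a=0$. If $a>0$ it holds for all $\gamma>1$ when $n\leq2$ and for $1<\gamma<3$ when $n=3$, which in dimensions two and three is the range of the existence theorems of \cite{LX15} for this viscosity. We know of no earlier derivation of these weak solutions from a noiseless kinetic equation.

Our second result, Theorem~\ref{t:profile}, concerns $a=0$. The profile $g^\e(t)$ converges strongly in $L^1$, for every $t\geq0$, to a solution of \eqref{e:g}. Nothing is assumed on $u^\e$, vacuum is allowed, and $\n u$ is only known to be square integrable with weight $\rho$. In Section~\ref{s:squeeze} we deduce that for $\phi>0$ the limiting profile is squeezed to $\xi=0$ exponentially fast, for all data and in all dimensions. In the inviscid setting of \cite{CST25} this was shown for unidirectional flocks.

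The main difficulty is compactness of the density, since the kinetic equation has no diffusion and its dissipation sees nothing below the scale $\delta$. We use the entropy that the density loses under the mollification $\br=\rho*\psi_\delta$,
\[
\cI=\int\rho\log\rho-\int\br\log\br .
\]
Up to a negligible error, $\dot\cI=\int\rho\,\n\cdot(u_\delta-m)$, and $u_\delta-m$ is exactly the stiff term in the equation for the modulated velocity. As a result $\cI/\e-\int\rho\,\n\cdot m$ obeys a balance law with no stiff term. This is a kinetic form of the Bresch--Desjardins identity, and it bounds $\sqrt{\br}$ in $H^1$.

We do not prove uniqueness of the limit, which is why subsequences appear. The profile is not identified when $a>0$, and the inviscid regime $\delta^2\ll\e$ past a singularity is not treated here.

\subsection{Notation}
We write $\jap{y}=(1+|y|^2)^{1/2}$ and $(\n u)_{ij}=\p_ju_i$, so that $\xi\cdot\n u=(\n u)\xi$. The divergence of a matrix acts on its second index. The space $L^q(\rho)$ is taken with respect to $\rho\,dx$, and $\|\cdot\|_{\rho,T}$ is the norm of $L^2((0,T)\times\T^n;\rho\,dx\,dt)$. The quadratic Wasserstein distance is $W_2$. Constants $C,c$ may depend on the data, on the fixed parameters of the model and on a final time $T$, but not on $\e$. We always take $\e$ small in terms of the same quantities.

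\section{Monokinetic limit via the viscous Vlasov scheme}

Fix $\nu>0$, $a\geq0$ and $\gamma>1$, and assume that
\begin{equation}\label{e:range}
a=0,\ n\geq1;\qquad\text{or}\qquad a>0,\ n\leq2;\qquad\text{or}\qquad a>0,\ n=3,\ \gamma<3 .
\end{equation}
Let $u_0\in C^\infty(\T^n;\R^n)$ and let $g_0\in C_c^\infty(\T^n\times\R^n)$ be a probability density. The density $\rho_0=\int g_0\,d\xi$ may vanish. With initial data prepared as in \cite{CST25}, we consider
\begin{equation}\label{e:V}
\begin{split}
&\p_t f^\e+v\cdot\n_xf^\e+P^\e\cdot\n_vf^\e=\n_v\cdot\big((\rho^\e_\phi v-(u^\e\rho^\e)_\phi)f^\e\big)+\frac1\e\n_v\cdot\big((v-u^\e_\delta)f^\e\big),\\
&f^\e(0,x,v)=\e^{-n}g_0\Big(x,\frac{v-u_0(x)}\e\Big),
\end{split}
\end{equation}
where $\rho^\e=\int f^\e dv$ and $\rho^\e u^\e=\int vf^\e dv$. The average $u^\e_\delta$ and the repulsion $P^\e$ are defined next. In the a priori estimates we omit the superscript $\e$.

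\subsection{Density-weighted mollification}
We use the kernel of \cite{CST25}, with finite second moment:
\[
\psi(y)=c_{n,\alpha}\jap{y}^{-n-\alpha},\quad \alpha>2,\qquad \int_{\R^n}\psi=1,\qquad \int_{\R^n}y\otimes y\,\psi(y)\,dy=\kappa I .
\]
The resolution $\delta$ is tied to the Knudsen number by
\begin{equation}\label{e:scaling}
\kappa\,\delta^2=\nu\,\e .
\end{equation}
The periodization $\psi_\delta(x)=\delta^{-n}\sum_{l\in\Z^n}\psi((x+l)/\delta)$ satisfies
\begin{equation}\label{e:psi}
c\,\delta^\alpha\leq\psi_\delta\leq C\delta^{-n},\qquad |\n^j\psi_\delta|\leq C_j\delta^{-j}\psi_\delta ,
\end{equation}
the last bound because $|\n^j\psi|\leq C_j\psi$. Let $h(s)=\frac{a\gamma}{\gamma-1}s^{\gamma-1}$, so that $sh'(s)=p'(s)=(\gamma-1)h(s)$. We set
\[
\br=\rho*\psi_\delta,\qquad \tv=\frac{(\rho u)*\psi_\delta}{\br},\qquad u_\delta=\tv*\psi_\delta,\qquad P=-\n\psi_\delta*h(\br).
\]
Thus $P$ is the usual regularized pressure force of particle methods. For $\gamma=2$ it is the pair repulsion with potential $2a\,\psi_\delta*\psi_\delta$, as in \cite{Oe91}.

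It helps to read these averages as conditional expectations. At a fixed time, let $\E$ denote integration against the probability measure $f(t,x,v)\psi(y)\,dx\,dv\,dy$, and put $z=x+\delta y\in\T^n$. Then $z$ has density $\br$. For $Q=Q(x,v)$ we write
\[
\tilde Q(z)=\E[Q\,|\,z]=\frac1{\br(z)}\int Q(x,v)\,\psi_\delta(z-x)f\,dx\,dv ,
\]
which agrees with the notation $\tv$. Since $\psi$ is even,
\begin{equation}\label{e:dual}
\E[Q\cdot u_\delta(x)]=\E[Q\cdot\tv(z)],\qquad \E[Q\cdot P(x)]=-\int\tilde Q\cdot\n p(\br)\,dz .
\end{equation}
Moreover $\br\,\n\tilde Q(z)=\int(Q-\tilde Q(z))\otimes\n\psi_\delta(z-x)f\,dx\,dv$, and so
\begin{equation}\label{e:gradQ}
|\n\tilde Q(z)|\leq C\delta^{-1}\,\E\big[|Q-\tilde Q(z)|\,\big|\,z\big].
\end{equation}
The dissipation of the local alignment force is
\[
\cD=\frac1\e\,\E|v-\tv(z)|^2=\frac\nu\kappa\,\E|w|^2,\qquad w(x,v,y)=\frac{\tv(x+\delta y)-v}{\delta}.
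\]
As $\int\n\psi=0$, we have for every $v$
\begin{equation}\label{e:gradud}
\n u_\delta(x)=-\int w(x,v,y)\otimes\n\psi(y)\,dy .
\end{equation}
By Jensen's inequality, \eqref{e:gradQ} and \eqref{e:gradud} give
\begin{equation}\label{e:gradD}
\int\br\,|\n\tv|^2+\int\rho\,|\n u_\delta|^2\leq C\cD .
\end{equation}
Finally, $|\n\log\br|\leq C/\delta$ by \eqref{e:psi}. So $\br$ is comparable to its maximum on a ball of radius $\delta$, and
\begin{equation}\label{e:bern}
\|\br\|_\infty\leq C\delta^{-n/r}\|\br\|_r,\qquad r\geq1 .
\end{equation}

\subsection{Global well-posedness and the energy law}
For fixed $\e$ the force in \eqref{e:V} is smooth in $x$ and affine in $v$. Since $\br\geq c\delta^\alpha$, it depends on $f$ in a Lipschitz way, in the Wasserstein-1 metric, on probability measures with support in a fixed compact set. The repulsion is bounded, and both alignment forces point towards averages of velocities in $\supp f$. Hence the velocity support grows at most linearly in time. The standard fixed point argument along characteristics, see \cite{CCR11}, gives a unique global solution. It is smooth and compactly supported, and it depends continuously on the data in the class of compactly supported measures. If $a=0$ we have the maximum principle
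\begin{equation}\label{e:max}
|v|\leq C\quad\text{on }\supp f^\e(t),\quad\text{uniformly in $t$ and $\e$.}
\end{equation}

Mollifying the continuity equation gives
\begin{equation}\label{e:contbar}
\p_t\br+\n\cdot(\br\,\tv)=0 .
\end{equation}
Together with \eqref{e:dual} for $Q=v$, this yields the energy law
\begin{equation}\label{e:energy}
\frac{d}{dt}\Big(\frac12\E|v|^2+\int\frac{p(\br)}{\gamma-1}\Big)+\cD+\cD_\phi(f)=0,\qquad
\cD_\phi(f)=\frac12\iint\phi(x-x')|v-v'|^2\,df\,df' .
\end{equation}
The initial energy is bounded, so $\E|v|^2$, $\int p(\br)$ and $\int_0^\infty\cD\,dt$ are bounded uniformly in $\e$. By \eqref{e:bern} with $r=\gamma$,
\begin{equation}\label{e:hsup}
\|h(\br)\|_\infty\leq C\delta^{-\lambda},\qquad \lambda=n(\gamma-1)/\gamma\ \text{ if }a>0,\qquad\lambda=0\ \text{ if }a=0 .
\end{equation}
Condition \eqref{e:range} ensures that $\lambda<2$.

\subsection{Convergence of the viscous scheme}
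We use the customary notion of weak solution for degenerate viscosity, compare \cite{MV07,LX15}.

\begin{definition}\label{d:weak}
A pair $(\rho,u)$ with $\rho\geq0$ is a \emph{global weak solution} of \eqref{e:NS} if the following holds for every $T>0$.
\begin{itemize}
\item[(a)] $\rho\in C([0,T];L^1)$, $\sqrt\rho\in L^\infty(0,T;H^1)$, $\sqrt{p(\rho)}\in L^2(0,T;H^1)$ and $\sqrt\rho\,u\in L^\infty(0,T;L^2)$.
\item[(b)] There is a matrix field, denoted by $\n u$, with $\|\n u\|_{\rho,T}<\infty$ and
\begin{equation}\label{e:defgrad}
\rho\n u=\n(\rho u)-2\sqrt\rho\,u\otimes\n\sqrt\rho\quad\text{in distributions.}
\end{equation}
\item[(c)] The equations \eqref{e:NS} hold in distributions, with initial data $(\rho_0,\rho_0u_0)$.
\item[(d)] Let $\cE=\int\big(\frac12\rho|u|^2+\frac{p(\rho)}{\gamma-1}\big)$, let $\cE_0$ be its value on the data, and let $f=\rho\,\delta_0(v-u)$. For a.e.\ $t$,
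\begin{equation}\label{e:enineq}
\cE(t)+\nu\|\n u\|_{\rho,t}^2+\int_0^t\cD_\phi(f)\,ds\leq\cE_0 .
\end{equation}
\end{itemize}
\end{definition}

\begin{theorem}\label{t:limit}
Assume \eqref{e:range} and \eqref{e:scaling}, and let $f^\e$ solve \eqref{e:V}. Every sequence $\e\to0$ has a subsequence along which, for all $T>0$,
\begin{equation}\label{e:conv}
\sup_{t\leq T}\|\rho^\e(t)-\rho(t)\|_{L^1}\to0,\qquad \int_0^TW_2^2\big(f^\e(t),\,\rho\,\delta_0(v-u)\big)\,dt\to0,
\end{equation}
where $(\rho,u)$ is a global weak solution of \eqref{e:NS}.
\end{theorem}

\begin{remark}
The empirical measures of the deterministic $N$-agent system driven by the forces in \eqref{e:V} are solutions of the kinetic equation. By continuous dependence at fixed $\e$, the second convergence in \eqref{e:conv} also holds for them, provided the agents approximate $f^\e(0)$ closely enough. We claim no useful bound on the number $N(\e)$ that this requires.
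\end{remark}

The proof takes up the rest of this section. Fix $T$, and put $\mu=(2-\lambda)/8\in(0,\frac14]$. We first work on an interval $[0,T']\subset[0,T]$ on which
\begin{equation}\label{e:H}
\|\tv(t)\|_\infty\leq\delta^{\mu-1}.
\end{equation}
Such an interval exists because $\tv$ is continuous and initially bounded. No constant will depend on $T'$, and Lemma~\ref{l:moments} will show that one can take $T'=T$.

\subsection{Modulation estimates}
The ansatz \eqref{e:ansatz} leads to the system of \cite{CST25}, with $u_\delta$ in place of $u$ and with the repulsion added:
\begin{equation}\label{e:mod}
\boxed{
\begin{aligned}
&\p_tm+m\cdot\n m=\frac1\e(u_\delta-m)+P+(u\rho)_\phi-m\rho_\phi,&& m(0)=u_0,\\
&\p_tg+\n_x\cdot\big((m+\omega\xi)g\big)=\n_\xi\cdot\big((\xi\cdot\n m+\rho_\phi\xi)g\big),&& g(0)=g_0 .
\end{aligned}}
\end{equation}
Indeed, regard $u_\delta,P,\rho_\phi,(u\rho)_\phi$ as given smooth fields and let $m$ solve the first equation. Let $(X,V)$ be the characteristic of \eqref{e:V} starting at $(x,u_0(x)+\e\xi)$. Then $\Sigma=(V-m(t,X))/\omega$ satisfies
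\begin{equation}\label{e:char}
\dot X=m(t,X)+\omega\Sigma,\qquad \dot\Sigma=-A\Sigma-\rho_\phi(t,X)\Sigma,\qquad A:=\n m(t,X),
\end{equation}
and $g(t)$ is the push-forward of $g_0$ by $(X,\Sigma)$. We only consider characteristics with $(x,\xi)\in\supp g_0$.

\begin{lemma}\label{l:mod}
Under \eqref{e:H}, the field $m$ exists and is smooth on $[0,T']$, and
\begin{gather}
\|\n^jm\|_\infty\leq C\delta^{\mu-1-j},\quad j=0,1,2,\label{e:mbounds}\\
|v-m(t,x)|\leq C\e\,e^{-9t/(10\e)}\ \text{ on }\supp f(t),\qquad \|\n\rho(t)\|_1\leq C\delta^{-1}e^{t/(5\e)} .\label{e:layer}
\end{gather}
\end{lemma}

\begin{proof}
Let $U=u_\delta+\e P+\e(u\rho)_\phi$. By \eqref{e:psi}, \eqref{e:hsup}, \eqref{e:H} and $\mu\leq2-\lambda$, we have $\|\n^jU\|_\infty\leq C\delta^{\mu-1-j}$ for $j\leq2$. The equation for $m$ reads $\e(\p_t+m\cdot\n)m+(1+\e\rho_\phi)m=U$. Hence the norms $M_j=\|\n^jm\|_\infty$ satisfy
\begin{align*}
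\e\dot M_0+M_0&\leq C\delta^{\mu-1},\\
\e\dot M_1+M_1&\leq C\delta^{\mu-2}+C\e M_0+C\e M_1^2,\\
\e\dot M_2+M_2&\leq C\delta^{\mu-3}+C\e(M_0+M_1)+C\e M_1M_2 .
\end{align*}
As long as $C\e M_1\leq\frac12$, the quadratic terms can be absorbed and \eqref{e:mbounds} follows. But \eqref{e:mbounds} gives $\e M_1\leq C\delta^\mu$, so this condition is never violated. A smooth solution of the forced Burgers equation persists while its gradient is bounded, and so $m$ exists on $[0,T']$.

By \eqref{e:char}, $|\xi|\leq R(t):=Ce^{t/(10\e)}$ on $\supp g(t)$. This is the first bound in \eqref{e:layer}. For the second, write the equation for $g$ as
\begin{equation}\label{e:gnc}
\p_tg+(m+\omega\xi)\cdot\n_xg-(\xi\cdot\n m+\rho_\phi\xi)\cdot\n_\xi g=n\rho_\phi g ,
\end{equation}
where the transporting field has divergence $-n\rho_\phi$. Differentiating, we find for $G_x=\|\n_xg\|_1$ and $G_\xi=\|\n_\xi g\|_1$ that
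\[
\dot G_x\leq C(1+M_1)G_x+C(1+M_2)RG_\xi+C,\qquad \dot G_\xi\leq C(1+M_1)G_\xi+\omega G_x .
\]
Now $M_1+\delta M_2\leq C\delta^\mu/\e$ and $R\omega\leq C\delta$. Therefore $G=\delta G_x+RG_\xi$ satisfies $\dot G\leq G/(5\e)+C$. Since $\|\n\rho\|_1\leq G_x$, the lemma follows.
\end{proof}

Put $\ell(t)=e^{-t/(2\e)}$. Taking the gradient of the equation for $m$ and following a characteristic, we obtain
\begin{equation}\label{e:A}
\e\dot A+A=\n u_\delta(X)+\e\n P(X)-\e A^2+\e\cR,
\end{equation}
where $\cR=\n\big((u\rho)_\phi-m\rho_\phi\big)+((V-m)\cdot\n)\n m$ is evaluated at $X$. By Lemma~\ref{l:mod},
\begin{equation}\label{e:R}
\e|A|\leq C\delta^\mu,\qquad |\cR|\leq C\big(1+|V|+|A|+\ell/\delta\big),\qquad \int_0^\infty\frac{\ell}{\delta}\,dt\leq C\delta .
\end{equation}

\subsection{A kinetic Bresch--Desjardins entropy}
Define
\[
\cI=\int\rho\log\rho-\int\br\log\br,\qquad k(z,y)=\frac{\sqrt{\rho(z-\delta y)}-\sqrt{\br(z)}}{\delta},\qquad \|k\|^2=\iint k^2\,\psi(y)\,dy\,dz .
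\]

\begin{lemma}\label{l:gap}
We have $\cI(0)\leq C\e$, and at every time
\begin{equation}\label{e:coercive}
\|k\|^2+\|\n\sqrt{\br}\|_2^2+\delta^{-2}\|\sqrt\rho-\sqrt{\br}\|_2^2\leq C\,\cI/\e .
\end{equation}
\end{lemma}

\begin{proof}
The function $H(s|b)=s\log(s/b)-s+b$ satisfies, for $s\geq0$ and $b>0$,
\begin{equation}\label{e:Hsb}
(\sqrt s-\sqrt b)^2\leq H(s|b)\leq C(\sqrt s-\sqrt b)^2\big(1+\log_+(s/b)\big).
\end{equation}
Since $\br(z)=\int\rho(z-\delta y)\psi(y)\,dy$, we have
\begin{equation}\label{e:Irep}
\cI=\iint H\big(\rho(z-\delta y)\,\big|\,\br(z)\big)\psi(y)\,dy\,dz\geq\delta^2\|k\|^2 .
\end{equation}
Next, by the Cauchy--Schwarz inequality,
\[
|\n\br(z)|=\Big|\int k\,\big(\sqrt{\rho(z-\delta y)}+\sqrt{\br(z)}\big)\n\psi(y)\,dy\Big|\leq C\sqrt{\br(z)}\Big(\int k^2\psi\,dy\Big)^{1/2},
\]
so $\|\n\sqrt{\br}\|_2\leq C\|k\|$. To bound the last term in \eqref{e:coercive}, take the norm in $L^2(\psi(y)\,dy\,dx)$ of
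\[
\sqrt{\rho(x)}-\sqrt{\br(x)}=\delta\,k(x+\delta y,y)+\big(\sqrt{\br(x+\delta y)}-\sqrt{\br(x)}\big).
\]

At $t=0$ the function $\sqrt{\rho_0}$ is Lipschitz, because a nonnegative $C^2$ function on the torus satisfies $|\n\rho_0|^2\leq C\rho_0$. The value $b=\br(0,z)$ minimizes $\int H(\rho_0(z-\delta y)|b)\psi\,dy$. We may therefore replace it in \eqref{e:Irep} by $b=(\sqrt{\rho_0(z)}+\delta)^2$. For $s=\rho_0(z-\delta y)$ we then have $|\sqrt s-\sqrt b|\leq C\delta\jap y$ and $s/b\leq C\jap y^2$. By \eqref{e:Hsb} and $\alpha>2$,
\[
\cI(0)\leq C\delta^2\int\jap y^2(1+\log\jap y)\,\psi(y)\,dy\leq C\e .\qedhere
\]
\end{proof}

We now come to the main estimate. It involves
\[
\cN=\int\rho\,|\n m|^2,\qquad \cB=\int h'(\br)|\n\br|^2=\frac{4a}\gamma\int|\n\br^{\gamma/2}|^2 .
\]
By \eqref{e:hsup} and \eqref{e:coercive},
\begin{equation}\label{e:B}
\int\br\,|\n h(\br)|^2\leq C\delta^{-\lambda}\cB,\qquad \cB\leq C\delta^{-\lambda}\,\cI/\e .
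\end{equation}

\begin{proposition}\label{p:BD}
Under \eqref{e:H},
\[
\sup_{[0,T']}\frac{\cI}{\e}+\int_0^{T'}(\cB+\cN)\,dt\leq C .
\]
\end{proposition}

\begin{proof}
We start with $\cN$. Multiplying \eqref{e:A} by $2A$ and using \eqref{e:R}, we get
\[
\e\frac d{dt}|A|^2+|A|^2\leq C\big(|\n u_\delta(X)|^2+\e^2|\n P(X)|^2+\e(1+|V|^2)\big).
\]
Since $|\n P|\leq C\delta^{-1}\psi_\delta*|\n h(\br)|$, Jensen's inequality and \eqref{e:B} give $\e^2\int\rho|\n P|^2\leq C\delta^{2-\lambda}\cB$. We integrate against $g_0$ and in time, and use \eqref{e:gradD} and \eqref{e:energy}:
\begin{equation}\label{e:N}
\int_0^t\cN\,ds\leq C+C\delta^{2-\lambda}\int_0^t\cB\,ds .
\end{equation}

Next we differentiate $\cI$. Put
\[
d_m=\int\rho\,\n\cdot m,\qquad d_u=\int\rho\,\n\cdot u_\delta=\int\br\,\n\cdot\tv .
\]
By \eqref{e:contbar},
\begin{equation}\label{e:entbar}
\frac d{dt}\int\br\log\br=-d_u .
\end{equation}
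For the density itself we use $\p_t\rho+\n\cdot(\rho m)=-\n\cdot(\rho(u-m))$. For $\eta>0$ it gives
\[
\frac d{dt}\int(\rho+\eta)\log(\rho+\eta)=-\int\big(\rho-\eta\log(\rho+\eta)\big)\n\cdot m+\int\frac{\rho(u-m)\cdot\n\rho}{\rho+\eta}.
\]
By \eqref{e:layer} the last integral is at most $C\delta\ell$ in absolute value. Letting $\eta\to0$ in the time-integrated identity, we see that $\cI$ is Lipschitz in time and
\begin{equation}\label{e:Idot}
|\dot\cI-(d_u-d_m)|\leq C\delta\ell .
\end{equation}

Now take the trace of \eqref{e:A} and integrate against $g_0$. Since $\int\rho\,\n\cdot P=-\int\br\,\Delta h(\br)=\cB$, the result is
\begin{equation}\label{e:dm}
\e\dot d_m+d_m=d_u+\e\cB+\e r,\qquad |r|\leq C(1+\cN+\ell/\delta).
\end{equation}
The stiff term $d_u-d_m$ cancels between \eqref{e:Idot} and \eqref{e:dm}, which leaves
\begin{equation}\label{e:BD}
\frac d{dt}\Big(\frac\cI\e-d_m\Big)+\cB\leq C(1+\cN+\ell/\delta).
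\end{equation}

It remains to control $d_m$. Let $K=\sup_{[0,T']}\cI/\e$, which is finite because $\rho$ is smooth. By \eqref{e:energy}, \eqref{e:coercive} and \eqref{e:B},
\[
|d_u|=2\Big|\int\sqrt{\br}\,\tv\cdot\n\sqrt{\br}\Big|\leq C\sqrt K,\qquad \e\cB\leq C\delta^{2-\lambda}K .
\]
Duhamel's formula for \eqref{e:dm} then gives $|d_m(t)|\leq C\big(1+\sqrt K+\delta^{2-\lambda}K+\int_0^t\cN\big)$. We integrate \eqref{e:BD} and use this bound, \eqref{e:N} and $\cI(0)\leq C\e$:
\[
\frac{\cI(t)}\e+\int_0^t\cB\,ds\leq C+C\sqrt K+C\delta^{2-\lambda}\Big(K+\int_0^t\cB\,ds\Big).
\]
Since $\lambda<2$, this bounds $K$ and $\int_0^{T'}\cB$ for small $\e$. The bound on $\cN$ follows from \eqref{e:N}.
\end{proof}

\begin{remark}
Formally $\cI/\e-d_m$ tends to $\frac\nu2\int\rho|\n\log\rho|^2+\int u\cdot\n\rho$. Multiplying by $\nu$ and adding the kinetic energy gives $\frac12\int\rho|u+\nu\n\log\rho|^2$, the functional of \cite{BD03}.
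\end{remark}

\subsection{Velocity moments}
We remove the assumption \eqref{e:H} by a kinetic version of the Mellet--Vasseur estimate \cite{MV07}.

\begin{lemma}\label{l:moments}
For small $\e$, \eqref{e:H} holds on $[0,T]$. Moreover, there is $q_0>2$ such that
\begin{equation}\label{e:higher}
\sup_{[0,T]}\E|v|^{q_0}+a\int_0^T\!\!\int\br^{\gamma+2}\leq C .
\end{equation}
\end{lemma}

\begin{proof}
For $a=0$ this follows from \eqref{e:max}. Let $a>0$ and $q\geq2$, and put $Q=\n_v\jap v^q$. Let $v'$ be a copy of $v$ that is conditionally independent of $v$ given $z$, and let $Q'=Q(v')$. The Cucker--Smale force does not increase $\E\jap v^q$, by symmetry of $\phi$ and convexity. By \eqref{e:dual} and \eqref{e:gradQ},
\begin{align*}
\frac d{dt}\E\jap v^q&\leq-\frac1\e\E[Q\cdot(v-\tv(z))]+\int p(\br)\,\n\cdot\tilde Q\\
&\leq-\frac1{2\e}\E[(Q-Q')\cdot(v-v')]+\frac C\delta\,\E\big[h(\br(z))\,|Q-Q'|\big].
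\end{align*}
We have $Q-Q'=S(v-v')$, where $S$ is an average of Hessians of $\jap{\cdot}^q$. Thus $S$ is symmetric with $0\leq S\leq C(\jap v+\jap{v'})^{q-2}$, and
\[
|Q-Q'|^2\leq C(\jap v+\jap{v'})^{q-2}\,(Q-Q')\cdot(v-v').
\]
Young's inequality and \eqref{e:scaling} give $\frac d{dt}\E\jap v^q\leq C\,\E[h(\br(z))^2\jap v^{q-2}]$. By H\"older's inequality,
\begin{equation}\label{e:MV}
\sup_{[0,T']}\big(\E\jap v^q\big)^{2/q}\leq C_q\Big(1+\int_0^{T'}\|h(\br)\|^2_{L^q(\br)}\,dt\Big).
\end{equation}

On $[0,T']$, Proposition~\ref{p:BD} bounds $\sqrt{\br}$ in $L^\infty H^1$ and $\br^{\gamma/2}$ in $L^2H^1$. If $n\leq2$, then $\br$ is bounded in $L^\infty L^r$ for every $r<\infty$. So all moments are bounded, and \eqref{e:higher} holds on $[0,T']$. In this case put $\beta=0$.

If $n=3$, then $\br$ is bounded in $L^\infty L^3\cap L^\gamma L^{3\gamma}$. Since $\int\br^{\gamma+2}\leq\|\br\|_{3\gamma}^\gamma\|\br\|_3^2$, it is bounded in $L^{\gamma+2}$ of space-time. For $q_0=\frac{\gamma+1}{\gamma-1}>2$ we have $\|h(\br)\|_{L^{q_0}(\br)}^{q_0}=C\int\br^{\gamma+2}$, so \eqref{e:MV} gives \eqref{e:higher} on $[0,T']$. For larger $q$ we use \eqref{e:bern}, by which
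\[
1\leq\|\br\|_\infty\leq C\delta^{-1},\qquad \int_0^{T'}\|\br\|_\infty^\gamma\,dt\leq C\delta^{-1}.
\]
Hence $\int_0^{T'}\|h(\br)\|_\infty^2\,dt\leq C\delta^{-2\beta}$ with $\beta=\frac12\max\{1,\gamma-1\}$. Here $\mu=\frac{3-\gamma}{8\gamma}<1-\beta$.

In both cases $(\E|v|^q)^{1/q}\leq C_q\delta^{-\beta}$ for every $q$, with $\beta<1-\mu$. By Jensen's inequality and \eqref{e:psi}, $|\tv|^q\leq C\delta^{-n-\alpha}\E|v|^q$. Fix $q$ so large that $\beta+(n+\alpha)/q<1-\mu$. Then $\|\tv\|_\infty\leq\frac12\delta^{\mu-1}$ on $[0,T']$ for small $\e$. This improves \eqref{e:H}, and by continuity $T'=T$ is admissible.
\end{proof}

\subsection{Passage to the limit}
From now on $\rho,u$ denote the limit, and we restore the superscript on $f^\e,\rho^\e,u^\e,m^\e,g^\e$ and on the characteristics. The symbols $\E,\br,\tv,w,k,\cD,\cB,\cN$ still refer to $f^\e$.

\begin{proof}[Proof of Theorem~\ref{t:limit}]
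All the preceding estimates hold on $[0,T]$. We extract subsequences freely, and a diagonal argument takes care of all $T$.

\smallskip\noindent\emph{Step 1: the momentum equation.}
Let $\varphi(x)$ be a smooth vector field. By \eqref{e:dual} and $\E[w\cdot\varphi(z)]=0$,
\begin{align*}
\frac d{dt}\int\rho^\e u^\e\cdot\varphi={}&\E[v\otimes v:\n\varphi(x)]+\int\rho^\e\big((u^\e\rho^\e)_\phi-u^\e\rho^\e_\phi\big)\cdot\varphi\\
&-\int\tilde\varphi\cdot\n p(\br)-\frac\delta\e\,\E[w\cdot(\varphi(z)-\varphi(x))].
\end{align*}
We have $\|\tilde\varphi-\varphi\|_{L^2(\br)}\leq C\delta\|\varphi\|_{C^1}$ and $\n p(\br)=\br\,\n h(\br)$. Also
\[
|\varphi(z)-\varphi(x)-\delta\n\varphi(z)y|\leq C\delta\|\varphi\|_{C^2}\min\{|y|,\delta|y|^2\},
\]
and the minimum tends to zero in $L^2(\psi)$. Using \eqref{e:B} and $\lambda<2$, we obtain
\begin{equation}\label{e:mom}
\begin{split}
\frac d{dt}\int\rho^\e u^\e\cdot\varphi={}&\E[v\otimes v:\n\varphi(x)]+\int\rho^\e\big((u^\e\rho^\e)_\phi-u^\e\rho^\e_\phi\big)\cdot\varphi+\int p(\br)\,\n\cdot\varphi\\
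&-\frac\nu\kappa\,\E[w\cdot\n\varphi(z)y]+o(1)\,\|\varphi\|_{C^2}\sqrt{\cB+\cD},
\end{split}
\end{equation}
where $o(1)$ is uniform in $t$ and $\varphi$.

\smallskip\noindent\emph{Step 2: compactness.}
Fix $s>2+n/2$. We use the Aubin--Lions--Simon lemma \cite[Corollary 4]{Si87} in the following form. A family bounded in $L^r(0,T;W^{1,1})$, with time derivatives bounded in $L^r(0,T;H^{-s})$, is precompact in $L^1(0,T;L^1)$ if $r=1$, and in $C([0,T];L^1)$ if $r=\infty$.

By Proposition~\ref{p:BD} and \eqref{e:contbar}, the lemma applies to $\br$ with $r=\infty$. In view of \eqref{e:coercive}, both $\sqrt{\br}$ and $\sqrt{\rho^\e}$ converge to a limit $\sqrt\rho$ in $C([0,T];L^2)$. By \eqref{e:higher}, $p(\br)\to p(\rho)$ in $L^1$ of space-time.

The lemma applies to $\br\,\tv=(\rho^\e u^\e)*\psi_\delta$ with $r=1$. Its time derivative is controlled by \eqref{e:mom}, and its gradient $\br\,\n\tv+2\sqrt{\br}\,\tv\otimes\n\sqrt{\br}$ by \eqref{e:gradD}. So we may assume that $\br$ and $\br\,\tv$ converge a.e. Then $\tv$ converges a.e.\ on $\{\rho>0\}$ to a field $u$, and we put $u=0$ elsewhere. For any measurable $\Omega\subset(0,T)\times\T^n$, \eqref{e:higher} gives
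\[
\iint_\Omega\br\,|\tv|^2\leq C\Big(\iint_\Omega\br\Big)^{1-2/q_0}.
\]
This shows that $\br|\tv|^2$ is equi-integrable and that its integral over $\{\rho=0\}$ tends to zero. By Vitali's theorem,
\begin{equation}\label{e:strong}
\sqrt{\br}\,\tv\to\sqrt\rho\,u\quad\text{in }L^2((0,T)\times\T^n).
\end{equation}
Part (a) of Definition~\ref{d:weak} follows by lower semicontinuity.

Let $b(t,x)$ be a smooth vector field. Both $\int_0^T\E|v-\tv(z)|^2dt$ and $\int_0^T\E|b(t,z)-b(t,x)|^2dt$ tend to zero. Hence \eqref{e:strong} implies
\begin{equation}\label{e:b}
\int_0^T\E|v-b(t,x)|^2\,dt\to\|u-b\|_{\rho,T}^2 .
\end{equation}
We compare $f^\e$ successively with $\rho^\e\delta_0(v-b)$, $\rho\,\delta_0(v-b)$ and $\rho\,\delta_0(v-u)$. This shows that the upper limit of the integral in \eqref{e:conv} is at most $4\|u-b\|_{\rho,T}^2$, which can be made arbitrarily small. So \eqref{e:conv} holds, and we may assume that the convergence in $W_2$ holds for a.e.\ $t$.

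\smallskip\noindent\emph{Step 3: the viscous stress.}
Let $\mathbb S$ be the distribution on the right of \eqref{e:defgrad}. We claim that for every smooth matrix field $\Phi(t,x)$,
\begin{equation}\label{e:stress}
\int_0^T\E[w\cdot\Phi(t,z)y]\,dt\to\kappa\langle\mathbb S,\Phi\rangle:=-\kappa\int_0^T\!\!\int\big(\rho u\cdot(\n\cdot\Phi)+2\sqrt\rho\,u\cdot\Phi\n\sqrt\rho\big).
\end{equation}
Let $y_R=y\,\mathbf 1_{|y|\leq R}$. Then $\int y_R\psi=0$ and $\int y_R\otimes y\,\psi=\kappa_RI$, with $\kappa_R\to\kappa$ as $R\to\infty$. Replacing the factor $y$ by $y_R$ changes the left side of \eqref{e:stress} by at most $C(\kappa-\kappa_R)^{1/2}$, uniformly in $\e$. It is thus enough to prove \eqref{e:stress} with $y_R$ and $\kappa_R$. We split $w=\tv(z)/\delta-v/\delta$.

Since $y$ is independent of $(x,v)$, Taylor's formula gives
\[
\frac1\delta\,\E[v\cdot\Phi(x+\delta y)y_R]=\kappa_R\int\rho^\e u^\e\cdot(\n\cdot\Phi)+O_R(\delta).
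\]
This produces the first term in \eqref{e:stress}. For the other part we use $\rho^\e(z-\delta y)=\br(z)+2\delta k\sqrt{\br(z)}+\delta^2k^2$:
\[
\frac1\delta\,\E[\tv(z)\cdot\Phi(z)y_R]=2\int\sqrt{\br}\,\tv\cdot\Phi\Big(\int k\,y_R\,\psi\,dy\Big)dz+\delta\iint k^2\,\tv\cdot\Phi y_R\,\psi\,dy\,dz .
\]
The last term is at most $CR\delta^\mu$, by \eqref{e:H}, \eqref{e:coercive} and Proposition~\ref{p:BD}. The field
\[
\int k\,y_R\,\psi\,dy=\frac1\delta\int\sqrt{\rho^\e(z-\delta y)}\,y_R\,\psi\,dy
\]
is bounded in $L^2$. Moving the shift onto a test function, we see that it converges to $-\kappa_R\n\sqrt\rho$ in distributions, hence weakly in $L^2$. Together with \eqref{e:strong} this proves \eqref{e:stress}.

By dominated convergence in $y$,
\begin{equation}\label{e:Phi}
\int_0^T\E|(\Phi(t,z)-\Phi(t,x))y|^2\,dt\to0,\qquad \int_0^T\E|\Phi(t,z)y|^2\,dt\to\kappa\|\Phi\|_{\rho,T}^2 .
\end{equation}
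The Cauchy--Schwarz inequality in \eqref{e:stress} now gives $\nu|\langle\mathbb S,\Phi\rangle|^2\leq\|\Phi\|_{\rho,T}^2\liminf\int_0^T\cD$. By the Riesz representation theorem, $\mathbb S=\rho\n u$ for a matrix field $\n u$ with
\begin{equation}\label{e:lsc}
\nu\|\n u\|_{\rho,T}^2\leq\liminf_{\e\to0}\int_0^T\cD\,dt .
\end{equation}
This is part (b) of Definition~\ref{d:weak}.

\smallskip\noindent\emph{Step 4: conclusion.}
Multiply \eqref{e:mom} by a smooth function of time vanishing at $T$, and integrate. The momentum, convective and Cucker--Smale terms converge by \eqref{e:conv}, the pressure by Step 2, and the viscous term by \eqref{e:stress}. The initial momentum is $\rho_0u_0+O(\e)$. The continuity equation passes to the limit in the same way, and (c) follows. Finally, the initial energy in \eqref{e:energy} tends to $\cE_0$. So (d) follows from \eqref{e:conv}, from \eqref{e:lsc} with $t$ in place of $T$, and from Fatou's lemma for the pressure.
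\end{proof}

\section{Modulation analysis. Stabilization of the profile}

In the rest of the paper $a=0$, so that the model is \eqref{e:intro}, and the dimension is arbitrary. Letting $\e\to0$ formally in \eqref{e:char}, we expect the profile to be transported along
\begin{equation}\label{e:limchar}
\boxed{
\begin{aligned}
\dot X&=u(t,X),&X(0)&=x,\\
\dot\Sigma&=-\Sigma\cdot\n u(t,X)-\rho_\phi(t,X)\Sigma,&\Sigma(0)&=\xi .
\end{aligned}}
\end{equation}
For a weak solution with vacuum, even the solvability of this system needs proof. In addition, $\n m^\e$ must converge along trajectories, and the weak convergence \eqref{e:stress} does not give that.

\begin{theorem}\label{t:profile}
Let $a=0$ and $n\geq1$. Let $(\rho,u)$ and the sequence $\e\to0$ be as constructed in Theorem~\ref{t:limit}.
\begin{itemize}
\item[(i)] The velocity $u$ is bounded, and \eqref{e:enineq} is an equality for a.e.\ $t$.
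\item[(ii)] There is a flow $X(t,x)$ of $u$ that pushes $\rho_0$ forward to $\rho(t)$ for all $t$, and it is unique up to a $\rho_0$-null set. For $\rho_0$-a.e.\ $x$ the matrix $\n u(t,X(t,x))$ is locally square integrable in $t$, so \eqref{e:limchar} determines $\Sigma$.
\item[(iii)] The push-forward $g(t)$ of $g_0$ by $(X,\Sigma)$ is a bounded probability density, and $g$ solves \eqref{e:g} in distributions. The profile defined by \eqref{e:ansatz} and \eqref{e:mod} satisfies
\[
\|g^\e(t)-g(t)\|_{L^1(\T^n\times\R^n)}\to0\qquad\text{for every }t\geq0 .
\]
\end{itemize}
\end{theorem}

Equivalently, $f^\e(t)-\omega^{-n}g\big(t,x,(v-m^\e)/\omega\big)$ tends to zero in $L^1$, although its velocity scale $\omega$ is exponentially small.

\begin{proof}
The velocity $u$ is bounded by \eqref{e:max}.

\smallskip\noindent\emph{Step 1: energy equality.}
We use a density-weighted regularization, as Leslie and Shvydkoy did for inhomogeneous incompressible fluids \cite{LS16}. For $\eta>0$ put $\rho_\eta=\rho*\psi_\eta$ and $[\theta]=((\rho\theta)*\psi_\eta)/\rho_\eta$. For every $\theta$ with $\|\theta\|_{\rho,T}<\infty$,
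\begin{equation}\label{e:favre}
\sqrt{\rho_\eta}\,[\theta]\to\sqrt\rho\,\theta\quad\text{in }L^2((0,T)\times\T^n)\text{ as }\eta\to0 .
\end{equation}
Indeed, the map $\theta\mapsto\sqrt{\rho_\eta}[\theta]$ has norm at most one by Jensen's inequality. For smooth $\theta$ we have $\|[\theta]-\theta\|_{L^2(\rho_\eta)}\leq C\eta$, and $\sqrt{\rho_\eta}\to\sqrt\rho$ in $L^2$. The same argument works at a fixed time.

Let $F=(u\rho)_\phi-u\rho_\phi$ and convolve \eqref{e:NS} with $\psi_\eta$. The functions $\rho_\eta\geq c\eta^\alpha$ and $\rho_\eta[u]$ are smooth in $x$ and absolutely continuous in $t$, so
\begin{equation}\label{e:eneta}
\frac d{dt}\frac12\int\rho_\eta|[u]|^2=\int\rho_\eta\n[u]:\big([u\otimes u]-[u]\otimes[u]-\nu[\n u]\big)+\int\rho_\eta[u]\cdot[F].
\end{equation}
Let $\zeta=2\n\sqrt\rho/\sqrt\rho$ on $\{\rho>0\}$, so that $\|\zeta\|_{\rho,T}<\infty$. We have $\n\rho=\rho\zeta$ and, by \eqref{e:defgrad}, $\n(\rho u)=\rho(\n u+u\otimes\zeta)$. Hence
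\[
\n[u]=[\n u]+[u\otimes\zeta]-[u]\otimes[\zeta].
\]
The fields $[u]$ are uniformly bounded and converge to $u$ in measure on $\{\rho>0\}$. So \eqref{e:favre} gives
\[
\sqrt{\rho_\eta}\,\n[u]\to\sqrt\rho\,\n u,\qquad \sqrt{\rho_\eta}\big([u\otimes u]-[u]\otimes[u]\big)\to0\qquad\text{in }L^2 .
\]
We integrate \eqref{e:eneta} from time $0$ and let $\eta\to0$. This proves (i).

\smallskip\noindent\emph{Step 2: strong approximation of the gradient.}
Fix a time $T$ at which the energy equality holds and $f^\e(T)$ converges in $W_2$. Almost every $T$ will do. Comparing (i) with \eqref{e:energy}, we find that $\int_0^T\cD\to\nu\|\n u\|_{\rho,T}^2$, that is, $\int_0^T\E|w|^2\to\kappa\|\n u\|_{\rho,T}^2$. Let $\Phi$ be a smooth matrix field. Expanding the square and using \eqref{e:stress} and \eqref{e:Phi}, we get
\[
\int_0^T\E|w-\Phi(t,x)y|^2\,dt\to\kappa\|\n u-\Phi\|_{\rho,T}^2 .
\]
By \eqref{e:gradud} and $\int y\otimes\n\psi=-I$, we have $\n u^\e_\delta(x)-\Phi(x)=-\int(w-\Phi(x)y)\otimes\n\psi\,dy$. Therefore
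\begin{equation}\label{e:udstrong}
\limsup_{\e\to0}\|\n u^\e_\delta-\Phi\|_{\rho^\e,T}\leq C\|\n u-\Phi\|_{\rho,T},
\end{equation}
with $C$ independent of $\Phi$.

By \eqref{e:A}, \eqref{e:R} and \eqref{e:max}, the difference $D=A^\e-\Phi(t,X^\e)$ satisfies
\[
\e\dot D+D=(\n u^\e_\delta-\Phi)(t,X^\e)+e,\qquad |e|\leq C_\Phi\,\delta^\mu(1+|A^\e|).
\]
So the norm of $D$ in $L^2(0,T)$ is at most $\sqrt\e\,|D(0)|$ plus that of the right side. Since $\int_0^T\cN\leq C$, we conclude that
\begin{equation}\label{e:Astrong}
\limsup_{\e\to0}\|A^\e-\Phi(t,X^\e)\|_{L^2(g_0\,dx\,d\xi\,dt)}\leq C\|\n u-\Phi\|_{\rho,T}.
\end{equation}

\smallskip\noindent\emph{Step 3: the limiting flow.}
We combine Ambrosio's use of measures on paths \cite{Am04} with the maximal function method of Crippa and De Lellis \cite{CDL08}. Let $\mathcal M$ be the Hardy--Littlewood maximal operator. Recall that $\mathcal M$ is bounded on $L^r(\T^n)$ for $r>1$, and that for $\theta\in W^{1,r}$ and $x,x'$ outside a null set,
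\[
|\theta(x)-\theta(x')|\leq C\,\mathrm{dist}(x,x')\big(\mathcal M|\n\theta|(x)+\mathcal M|\n\theta|(x')\big).
\]
We apply this to $\rho$ and $\rho u$. Their gradients are products of $\sqrt\rho\in L^\infty H^1$ with square integrable fields, so they belong to $L^2(0,T;L^r)$ for some $r>1$. If $\rho(x)\geq\rho(x')>0$, we write
\[
u(x)-u(x')=\frac{(\rho u)(x)-(\rho u)(x')-u(x')\,(\rho(x)-\rho(x'))}{\rho(x)} .
\]
It follows that
\begin{equation}\label{e:lusin}
|u(t,x)-u(t,x')|\leq\mathrm{dist}(x,x')\big(L(t,x)+L(t,x')\big),\qquad L=C\,\frac{\mathcal M|\n(\rho u)|+\mathcal M|\n\rho|}{\rho}.
\end{equation}
Here we fix Borel representatives and set $L=\infty$ on the vacuum and on the exceptional null set. Note that $\int_0^T\!\int\rho L<\infty$.

Call an integral curve $\Gamma$ of $u$ \emph{good} if $\int_0^TL(t,\Gamma(t))\,dt<\infty$. By \eqref{e:lusin} and Gr\"onwall's lemma, two good curves that meet at some time coincide.

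The curves $X^\e(\cdot,x,\xi)$ are uniformly Lipschitz by \eqref{e:max}. Hence the laws of $(x,\xi,X^\e(\cdot))$ under $g_0$ are tight. Let $\pi$ be any limit point, a measure on triples $(x,\xi,\Gamma)$ with $\Gamma(0)=x$. Under $\pi$ the point $\Gamma(t)$ has law $\rho(t)$. Lift the curves to $\R^n$. For a smooth field $b$, \eqref{e:b} gives
\[
\int\sup_{t\leq T}\Big|\Gamma(t)-\Gamma(0)-\int_0^tb(s,\Gamma(s))\,ds\Big|\,d\pi\leq\sqrt T\,\|u-b\|_{\rho,T}.
\]
Replacing $b$ by $u$ on the left costs at most the same amount. Letting $b\to u$, we see that $\pi$-a.e.\ $\Gamma$ is an integral curve of $u$. It is good because $\int_0^T\!\int\rho L<\infty$.

Thus for $\rho_0$-a.e.\ $x$ there is exactly one good curve $X(\cdot,x)$ starting at $x$, and $\pi$ is the law of $(x,\xi,X(\cdot,x))$. The map $X(t,\cdot)$ is injective and pushes $\rho_0$ to $\rho(t)$. Any flow of $u$ with this push-forward property consists a.e.\ of good curves, which gives uniqueness. Since $\int_0^T\!\int|\n u(t,X)|^2\rho_0=\|\n u\|_{\rho,T}^2$ and $T$ is arbitrarily large, (ii) is proved.

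The laws of $(x,\xi,X^\e(\cdot))$ have the fixed marginal $g_0$ and converge to a measure carried by a graph. By Lusin's theorem this implies that $X^\e\to X$ in $C([0,T];\T^n)$, in measure with respect to $g_0$.

\smallskip\noindent\emph{Step 4: weak convergence of the profile.}
By Step 3, $\Phi(t,X^\e)\to\Phi(t,X)$ in $L^2(g_0\,dx\,d\xi\,dt)$. Letting $\Phi\to\n u$ in \eqref{e:Astrong}, we obtain
\[
\n m^\e(t,X^\e)\to\n u(t,X)\quad\text{in }L^2(g_0\,dx\,d\xi\,dt).
\]
Also $\rho^\e_\phi\to\rho_\phi$ uniformly. So the coefficients of the linear equation for $\Sigma^\e$ in \eqref{e:char} converge in $L^1(0,T)$, in measure with respect to $g_0$. By Gr\"onwall's lemma, $\Sigma^\e\to\Sigma$ uniformly on $[0,T]$, again in measure. Hence $g^\e(t)\to g(t)$ weakly as probability measures for every $t\leq T$. The chain rule along \eqref{e:limchar}, applied to a compactly supported test function, shows that $g$ solves \eqref{e:g}. By \eqref{e:gnc},
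\begin{equation}\label{e:theta}
g^\e(t,X^\e,\Sigma^\e)=\vartheta^\e:=g_0\exp\Big(n\int_0^t\rho^\e_\phi(s,X^\e)\,ds\Big).
\end{equation}
So $g^\e(t)$ and $g(t)$ are uniformly bounded, and $g^\e(t)\to g(t)$ weakly in $L^2$. The functions $\vartheta^\e$ converge boundedly in measure to $\vartheta=g_0\exp\big(n\int_0^t\rho_\phi(s,X)\,ds\big)$.

\smallskip\noindent\emph{Step 5: strong convergence.}
Fix $t$, and let $\n\cdot u$ denote the trace of $\n u$. The map $X(t,\cdot)$ is injective, and $\xi\mapsto\Sigma$ is linear with determinant $\exp\big(-\int_0^t(\n\cdot u+n\rho_\phi)(s,X)\,ds\big)$. Computing the conditional density of $\Sigma$ given $X$, we find that $g_0$-a.e.
\begin{equation}\label{e:J}
g(t,X,\Sigma)=\vartheta J,\qquad J(x)=\frac{\rho(t,X(t,x))}{\rho_0(x)}\exp\int_0^t(\n\cdot u)(s,X(s,x))\,ds .
\end{equation}
We claim that $J=1$. For a bounded continuous $\chi\geq0$, weak lower semicontinuity and \eqref{e:theta} give
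\[
\int\chi(X,\Sigma)\,\vartheta J\,g_0=\int\chi\,g(t)^2\leq\liminf_{\e\to0}\int\chi\,g^\e(t)^2=\int\chi(X,\Sigma)\,\vartheta\,g_0 .
\]
The resulting inequality extends to Borel $\chi\geq0$. Since $(X,\Sigma)$ is injective, $J\leq1$.

On the other hand, $\br(t)\to\rho(t)$ in $L^r$ for some $r>1$, and \eqref{e:udstrong} implies $\int_0^t\!\int\rho^\e\n\cdot u^\e_\delta\to\int_0^t\!\int\rho\,\n\cdot u$. Passing to the limit in \eqref{e:entbar}, we get
\[
\int\rho_0\log J=\int\rho(t)\log\rho(t)-\int\rho_0\log\rho_0+\int_0^t\!\!\int\rho\,\n\cdot u=0 .
\]
Hence $J=1$ almost everywhere with respect to $\rho_0$. By \eqref{e:theta} and \eqref{e:J},
\[
\|g^\e(t)\|_2^2=\int\vartheta^\e g_0\to\int\vartheta g_0=\|g(t)\|_2^2 ,
\]
so $g^\e(t)\to g(t)$ strongly in $L^2$. All these functions are probability densities, and Scheff\'e's lemma gives convergence in $L^1$.
\end{proof}

\section{Qualitative behavior of the limiting profile}\label{s:squeeze}

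In \cite{CST25} the decay of the $\xi$-characteristics is obtained from the additional conservation law available to unidirectional solutions of \eqref{e:EAS}. In the viscous regime the energy law is enough, because it makes $\n u$ integrable in time along almost every trajectory.

\begin{corollary}
In the setting of Theorem~\ref{t:profile}, suppose that $\phi\geq\phi_0>0$, and let $|\xi|\leq R_0$ on $\supp g_0$. Put $u_*=\int\rho_0u_0$ and $\mathcal V_0=\frac12\int\rho_0|u_0-u_*|^2$. Then for all $t\geq0$ and $s>0$,
\[
\int_{\T^n}\int_{|\xi|>R_0e^{s-\phi_0t}}g(t,x,\xi)\,d\xi\,dx\leq\frac{\mathcal V_0}{2\nu\phi_0s^2}.
\]
\end{corollary}

\begin{proof}
The total momentum is conserved, so $\mathcal V=\frac12\int\rho|u-u_*|^2$ differs from $\cE$ by a constant, and $\cD_\phi(f)\geq2\phi_0\mathcal V$. By Theorem~\ref{t:profile}(i),
\[
\dot{\mathcal V}+2\phi_0\mathcal V+\nu\int\rho|\n u|^2\leq0,\qquad\text{and so}\qquad \nu\int_0^\infty e^{2\phi_0t}\int\rho|\n u|^2\,dx\,dt\leq\mathcal V_0 .
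\]
By the Cauchy--Schwarz inequality, $\Lambda(x)=\int_0^\infty|\n u(t,X(t,x))|\,dt$ satisfies $\int\Lambda^2\rho_0\leq\mathcal V_0/(2\nu\phi_0)$. From \eqref{e:limchar} and $\rho_\phi\geq\phi_0$ we get $|\Sigma(t)|\leq R_0e^{\Lambda(x)-\phi_0t}$. The claim follows from Chebyshev's inequality.
\end{proof}

\end{document}
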